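\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\ent}{\mathsf{Ent}}
\newcommand{\Learn}{\text{\sc Learn}}
\newcommand{\eps}{\varepsilon}

\title{From search to decision at the random $k$-SAT threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reduce search to decision for uniformly random $k$-SAT. Suppose that a
polynomial-time algorithm decides satisfiability in the critical window with
error probability $o(n^{-1/2})$. For every $k\ge3$, it can be used to recover,
with $o(n)$ errors, the frozen values of the last satisfiable formula, and
there are linearly many of these. For large $k$, it yields nearly satisfying
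assignments at every density below the threshold. It also yields satisfying
assignments of random $K$-CNF formulas, for some $K=k+O(\log k)$, at density
$2^K/K^{2/3}$. The known algorithms stop at density about $2^K\ln K/K$, which
is conjectured to be a barrier. Under a weak form of that conjecture, deciding
random $k$-SAT at the threshold is therefore hard on average for every
large~$k$.
\end{abstract}

\section{Introduction}

The experiments that started the study of random satisfiability made two
observations \cite{MSL,KS}. A random $k$-CNF formula turns from satisfiable to
unsatisfiable when its \emph{density}, the number of clauses per variable,
crosses a critical value. And near that value it is hard to tell which of the
two cases holds.

The first observation is now a theorem. Friedgut \cite{Fri} proved that the
transition is sharp. For $k=3$ it was long confined between $3.52$ \cite{KKL}
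and the bound $4.4898$ of D\'iaz, Kirousis, Mitsche and P\'erez-Gim\'enez
\cite{DKMP}, which Vorobyev \cite{Vor} recently lowered to $4.268$. Ding, Sly
and Sun \cite{DSS} determined the threshold for large $k$. A limiting threshold
$\alpha_k$ exists for every $k\ge3$ \cite{Car,OA1}, and the preprint
\cite{Thr} identifies it with the prediction of statistical physics. For
formulas on $n$ variables, the transition takes place in a window of
$\Theta(\sqrt n)$ clauses \cite{Wil,OA2,OA3}.

This paper is about the second observation. Most of the rigorous evidence for
hardness concerns two other problems. Above the threshold there is
\emph{refutation}, for which we have lower bounds in proof systems
\cite{CS,Pang} and Feige's hypothesis \cite{Fei}. Below the threshold there is
\emph{search}. Coja-Oghlan's algorithm \cite{CO} finds solutions up to density
$(1-o_k(1))2^k\ln k/k$. At about that density the set of solutions shatters
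\cite{ACO}, and low-degree algorithms provably fail at a constant multiple of
it \cite{BH}. Search is widely conjectured to be intractable from there up to
$\alpha_k\sim2^k\ln2$.

At a fixed density other than $\alpha_k$, however, one predicts satisfiability
by counting the clauses. So the \emph{decision} problem is of interest mainly
in the critical window. Sharpness gives lower bounds there for circuits of
small depth \cite{GMZ}, but it says nothing about polynomial time.

In the worst case, search reduces to decision by fixing the variables one at a
time. On random formulas this fails, since the restricted formulas are no
longer uniformly distributed. The general average-case reduction of Ben-David,
Chor, Goldreich and Luby \cite{BCGL} changes the problem. The reductions known
for subset sum and for random local functions \cite{IN,App} concern planted
instances. To our knowledge, no reduction from search to decision was known
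for uniformly random $k$-SAT. We give one, in three steps.

First, we add random clauses to the input until it is about to become
unsatisfiable. One more clause destroys satisfiability exactly when it
contradicts the \emph{backbone} \cite{MZKST}, the set of literals that are true
in all solutions. A formula with one more random clause is still uniformly
random. So a decision algorithm reveals the backbone without ever being run on
a different distribution.

Second, we show that the backbone at that moment is large
(Lemmata~\ref{lem:backbone} and~\ref{lem:rigid}). For large $k$ it contains
almost all the variables, and it satisfies almost all the clauses.

Third, we turn an algorithm that leaves a few clauses violated into one that
leaves none (Lemma~\ref{lem:exact}). To do so we hide a few literals of each
clause from the algorithm. They remain independent of its output, and they can
be used afterwards to repair it.

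Let $\Phi_m$ consist of the first $m$ terms of a sequence of independent
uniformly random clauses, each on $k$ distinct variables out of $n$. Let $H$
be the least $m$ for which $\Phi_m$ is unsatisfiable. A randomized algorithm
$\cA$ for deciding satisfiability is \emph{accurate at the threshold} if, for
every fixed $c>0$,
\begin{equation}\label{eq:accurate}
\sum_{m:\ |m-\ex H|\le c\sqrt n}\pr(\cA\text{ errs on }\Phi_m)\longrightarrow0
\qquad(n\to\infty).
\end{equation}
Equivalently, its error probability is $o(n^{-1/2})$ when $m$ is drawn
uniformly from the window. Nothing is required outside the window, and our
reductions need not know where the window is. Throughout, $k$ is fixed,
algorithms may be randomized, and a.a.s.\ stands for ``with probability
$1-o(1)$''.

\begin{thm}\label{thm:main}
There is an absolute constant $k_0$ with the following property. Let $k\ge3$,
and suppose that some polynomial-time algorithm for random $k$-SAT is accurate
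at the threshold. Then each of the following can be done in polynomial time.
\begin{enumerate}
\item[(a)] Given $\Phi_{H-1}$, find an assignment that a.a.s.\ satisfies all
but $o(n)$ literals of its backbone. For every $\delta>0$ there is $\beta>0$
such that this backbone has at least $\beta n$ literals with probability at
least $1-\delta-o(1)$.
\item[(b)] If $k\ge k_0$ and $\alpha<\alpha_k$: given
$\Phi_{\lfloor\alpha n\rfloor}$, find with probability at least $0.99$ an
assignment that violates at most $k^32^{-k}n$ clauses.
\item[(c)] If $k\ge k_0$ and $K=k+\lceil0.96\ln k\rceil+3$: given a random
$K$-CNF formula of density at most $2^K/K^{2/3}$, find with probability at
least $0.99$ a satisfying assignment.
\end{enumerate}
\end{thm}

For comparison with (b), a random assignment violates about $n\ln2$ clauses
near the threshold. The density in (c) exceeds that of the best known
algorithm by a factor $K^{1/3}/\ln K$.

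\begin{cor}
Assume that, for all large $K$, no polynomial-time algorithm satisfies a random
$K$-CNF formula of density $2^K/K^{2/3}$ with probability $0.99$. Then, for all
large $k$, no polynomial-time algorithm for random $k$-SAT is accurate at the
threshold.
\end{cor}

The theorem has clear limits. It is a reduction, not an unconditional lower
bound. For $k=3$ we obtain only (a), and we have not been able to complete the
backbone to a solution. Part (c) lengthens the clauses slightly, and our proof
gives a very large $k_0$. Finally, we say nothing about algorithms whose error
is much larger than $n^{-1/2}$.

\section{Background and main lemmata}

We use three published facts.
\begin{enumerate}
\item[(F1)] For $k\ge3$ there is $\alpha_k$ such that
$\Phi_{\lfloor\alpha n\rfloor}$ is a.a.s.\ satisfiable for $\alpha<\alpha_k$
and a.a.s.\ unsatisfiable for $\alpha>\alpha_k$ \cite{Car,OA1}.
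\item[(F2)] For $k\ge3$, the variance of $H$ is $O(n)$ \cite{OA2,OA3}.
\item[(F3)] $\alpha_k\ge2^k\ln2-(k+1)(\ln2)/2-1-o_k(1)$ \cite{AP}.
\end{enumerate}
Put $m^*=2^kn$. By the first moment bound,
$\pr(H>m^*)\le2^n(1-2^{-k})^{m^*}\le(2/e)^n$.

A variable of a satisfiable formula $\Psi$ is \emph{frozen} if it has the same
value in all solutions. Its true literal then belongs to the backbone. We write
$B(\Psi)$ for the number of frozen variables and $b(\Psi)$ for their fraction.
The basic observation is the following.
\begin{equation}\label{eq:kill}
\text{$\Psi\wedge C$ is unsatisfiable if and only if $C$ consists of negated
backbone literals.}
\end{equation}

The first lemma says that the process rarely ends at a formula with a small
backbone.

\begin{lem}\label{lem:backbone}
For $k\ge3$ and fixed $0<\beta\le1$,
\[
\pr\big(b(\Phi_{H-1})\le\beta\big)\le500\,k\,\beta^{\,k-5/2}+o(1).
\]
\end{lem}

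Given a decision algorithm $\cA$, we define a procedure $\Learn(\Psi)$. For
each literal $\ell$, draw $n$ independent clauses $C$ uniformly among those
containing $\ell$. Let $\hat p_\ell$ be the fraction of them for which $\cA$
declares $\Psi\wedge C$ unsatisfiable. Set each variable so that the literal
with the larger value of $\hat p$ is false, breaking ties arbitrarily.

\begin{lem}\label{lem:learn}
Let $k\ge3$ and let $\cA$ be accurate at the threshold. Then a.a.s.\
$\Learn(\Phi_{H-1})$ gives the wrong value to only $o(n)$ frozen variables.
\end{lem}

For large $k$, a backbone covering most of the variables covers nearly all of
them. Let $m_0=\lceil(2^k\ln2-k)n\rceil$.

\begin{lem}\label{lem:rigid}
Let $k$ be large. A.a.s.\ the following holds for every $m$ with
$m_0\le m\le m^*$. If $\Phi_m$ is satisfiable and $b(\Phi_m)\ge0.9$, then fewer
than $k2^{-k}n$ variables are unfrozen, and all but at most $20k^22^{-k}n$
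clauses of $\Phi_m$ contain a backbone literal.
\end{lem}

The last lemma passes from approximate to exact search. It does not involve
the decision problem.

\begin{lem}\label{lem:exact}
Let $k$ be large and $K=k+\lceil0.96\ln k\rceil+3$. Suppose that a
polynomial-time algorithm, given a random $k$-CNF formula with $N$ variables
and $2^{k-1}N$ clauses, returns with probability at least $p-o(1)$ an
assignment violating at most $N/k^2$ clauses. Then a polynomial-time algorithm
satisfies a random $K$-CNF formula of density at most $2^K/K^{2/3}$ with
probability at least $p-o(1)$.
\end{lem}

We prove Lemma~\ref{lem:backbone} in Section~\ref{sec:backbone} and
Lemma~\ref{lem:exact} in Section~\ref{sec:exact}. The other two proofs are in
the appendix. The theorem follows quickly from the four lemmata.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is the combination of Lemmata~\ref{lem:backbone} and~\ref{lem:learn}.

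For (b), let $m=\lfloor\alpha n\rfloor$. Extend the input by fresh random
clauses to $\Phi_{m^*}$, and run $\Learn(\Phi_t)$ for every $t$ with
$m\le t\le m^*$. Among the resulting assignments, return one that violates the
fewest clauses of $\Phi_m$.

By (F1) and (F3), a.a.s.\ $\max(m,m_0)<H\le m^*$, so $t=H-1$ is one of the
values tried. Choose $k_0$ so that $500k\,(0.9)^{k-5/2}\le0.001$ for
$k\ge k_0$. By Lemmata~\ref{lem:backbone} and~\ref{lem:rigid}, with probability
at least $0.999-o(1)$ all but $20k^22^{-k}n$ clauses of $\Phi_{H-1}$ contain a
backbone literal.

Such a clause can be violated by $\Learn(\Phi_{H-1})$ only if it contains one
of the $o(n)$ wrongly set variables of Lemma~\ref{lem:learn}. The sum of the
squared variable degrees in $\Phi_{m^*}$ has expectation $O(n)$. By
Cauchy--Schwarz, these variables therefore a.a.s.\ meet only $o(n)$ clauses.
So with probability $0.999-o(1)$ the returned assignment violates at most
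$20k^22^{-k}n+o(n)\le k^32^{-k}n$ clauses.

For (c), apply this with $\alpha=2^{k-1}$, which is below $\alpha_k$ by (F3).
Since $k^32^{-k}\le k^{-2}$ for large $k$, Lemma~\ref{lem:exact} applies with
$p=0.999$.
\end{proof}

\section{Proof of Lemma~\ref{lem:backbone}}\label{sec:backbone}

The idea is that a small backbone would have to last a long time before a
random clause contradicts it, whereas a typical variable cannot stay frozen for
that long. We bound the time for which a variable is frozen by deleting it and
comparing its shortened clauses with ordinary ones. Comparisons of this kind
are also behind the recent bounds on the critical window
\cite{Car,OA1,OA2}.

Let $\Psi$ be a satisfiable formula on $\nu\in\{n-1,n\}$ variables, and let
$B=B(\Psi)$. By \eqref{eq:kill}, a uniform clause of length $k$ or $k-1$ makes
$\Psi$ unsatisfiable with probability
\[
h(\Psi)=\frac{(B)_k}{2^k(\nu)_k}\qquad\text{or}\qquad
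q(\Psi)=\frac{(B)_{k-1}}{2^{k-1}(\nu)_{k-1}},
\]
respectively, where $(x)_i$ is the falling factorial. If $B\ge k^2$, then
$(B)_k\ge B^k(1-1/k)^k\ge B^k/4$, and so
\begin{equation}\label{eq:hq}
\frac14\Big(\frac{B}{2\nu}\Big)^k\le h(\Psi)\le\Big(\frac{B}{2\nu}\Big)^k,
\qquad
q(\Psi)\le\Big(\frac{B}{2\nu}\Big)^{k-1}\le4\,h(\Psi)^{1-1/k}.
\end{equation}
If $B<k^2$, then $h(\Psi)=O(n^{-k})$ and $q(\Psi)=O(n^{1-k})$.

\subsection{How long a variable stays frozen}

We start with a single short clause. Let $\Psi_0$ be any formula on $n-1$
variables, and obtain $\Psi_t$ by adding $t$ independent uniform $k$-clauses.
Let $c$ be an independent uniform $(k-1)$-clause. Define
\[
\Gamma=\#\{0\le t\le m^*:\ \Psi_t\text{ is satisfiable and }
\Psi_t\wedge c\text{ is not}\}.
\]
We claim that, for large $n$ and every integer $g\ge1$,
\begin{equation}\label{eq:gamma}
\ex\min(\Gamma,g)\le5g^{1/k}.
\end{equation}

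The times $t\le m^*$ at which $\Psi_t$ is satisfiable form an interval $J$,
and the times counted by $\Gamma$ form a final segment of $J$. Let $I$ consist
of the last $g$ elements of $J$, or of all of them if $|J|<g$. Then
$\min(\Gamma,g)$ is the number of $t\in I$ for which $\Psi_t\wedge c$ is
unsatisfiable. Averaging over $c$, and using \eqref{eq:hq} and H\"older's
inequality, we get
\[
\ex_c\min(\Gamma,g)=\sum_{t\in I}q(\Psi_t)
\le4g^{1/k}\Big(\sum_{t\in J}h(\Psi_t)\Big)^{1-1/k}+O(n^{2-k}).
\]
The expectation of $\sum_{t\in J}h(\Psi_t)$ is the probability that
satisfiability is lost at one of the steps $1,\dots,m^*+1$. It is thus at
most~$1$, and Jensen's inequality gives \eqref{eq:gamma}.

Now fix a variable $v$. Let $L_v$ be the number of $m\le m^*$ such that
$\Phi_m$ is satisfiable and $v$ is frozen in it. Condition on the positions of
the clauses of $\Phi_{m^*}$ that contain $v$, and let $d$ be their number. Note
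that $\ex d=k2^k$. Deleting $v$ from these clauses leaves independent uniform
$(k-1)$-clauses $c_1,\dots,c_d$. The clauses without $v$ form an independent
sequence of uniform $k$-clauses on the other $n-1$ variables. Write $\Psi'_t$
for its first $t$ terms.

Suppose that $m$ is counted by $L_v$, and that $t$ clauses of $\Phi_m$ avoid
$v$. Then $\Psi'_t$ is satisfiable. But
$\Psi'_t\wedge c_1\wedge\dots\wedge c_d$ is not, because a solution of it would
satisfy $\Phi_m$ with either value of $v$. Hence $t$ is counted by one of
$\Gamma_1,\dots,\Gamma_d$, where $\Gamma_i$ is the quantity $\Gamma$ for
$\Psi_0=c_1\wedge\dots\wedge c_{i-1}$ and $c=c_i$.

As $m$ increases, $t$ stays constant only $d$ times. Therefore
$L_v\le d+\sum_i\Gamma_i$, and \eqref{eq:gamma} gives
\begin{equation}\label{eq:Lv}
\ex\min(L_v,g)\le k2^k(1+5g^{1/k})\le6k2^kg^{1/k}.
\end{equation}

\subsection{Summing over the size of the backbone}

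Fix $0<y\le1$. Let $T_y$ be the set of $m\le m^*$ such that $\Phi_m$ is
satisfiable, $b(\Phi_m)>y/2$ and $B(\Phi_m)\ge k^2$. By \eqref{eq:hq}, at each
such time the next clause destroys satisfiability with probability at least
$\eta=\frac14(y/4)^k$. So $\pr(|T_y|>s)\le(1-\eta)^s$ for every integer
$s\ge0$. With $g=\lceil\eta^{-3/2}\rceil$ we have
\[
\ex(|T_y|-g)_+\le\eta^{-1}e^{-\eta^{-1/2}}\le1,
\qquad
g^{1/k}\le16^{1/k}(4/y)^{3/2}\le21y^{-3/2}.
\]
Count the pairs $(m,v)$ with $m\in T_y$ and $v$ frozen in $\Phi_m$. By
\eqref{eq:Lv},
\[
\ex\sum_{m\in T_y}b(\Phi_m)
\le\frac1n\sum_v\ex\min(L_v,|T_y|)
\le6k2^kg^{1/k}+1\le127\,k2^ky^{-3/2}.
\]
Whenever $b(\Phi_m)\le y$, we have $h(\Phi_m)\le2^{-k}y^{k-1}b(\Phi_m)$. It
follows that
\[
\pr\big(H-1\in T_y,\ b(\Phi_{H-1})\le y\big)
=\ex\sum_{m\in T_y:\ b(\Phi_m)\le y}h(\Phi_m)\le127\,k\,y^{k-5/2}.
\]
Summing over $y=\beta,\beta/2,\beta/4,\dots$ gives at most
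$500k\beta^{k-5/2}$. The cases not covered are $H-1>m^*$ and
$B(\Phi_{H-1})<k^2$. Together they have probability at most
$(2/e)^n+(m^*+1)\,O(n^{-k})=o(1)$. \qed

\section{Proof of Lemma~\ref{lem:exact}}\label{sec:exact}

Put
\[
j=\lceil0.96\ln k\rceil,\qquad r=0.35\ln k,\qquad
w=k^{-3},\qquad\rho=(\ln k)^{-2},
\]
so that $K=k+j+3$ and $2^{-j}\le k^{-0.665}$. In exponents of $k$, the symbol
$o_k(1)$ denotes a term that tends to $0$ as $k\to\infty$.

Split the $n$ variables into a \emph{reserve} $R$ of size
$\lfloor rn/K\rfloor$ and a \emph{main part} $M$ of size $N=n-|R|$. Since
$0.96\ln2<2/3$, for large $k$ we have $2^KK^{-2/3}n\le2^{k-2}n\le2^{k-1}N$.
After adding random clauses, we may assume that the input has exactly
$m=2^{k-1}N$ clauses. We order the literals of each clause at random.

\subsection{The algorithm}

Consider an input clause with $t$ reserve literals. It is \emph{thick} if
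$t\ge3$ and \emph{thin} otherwise. Its \emph{handle} consists of its first
three reserve literals if it is thick, and of its first three main literals if
it is thin. The other $k+j$ literals form its \emph{body}. From the body we
make a \emph{visible} $k$-clause on $M$, as follows.
\begin{itemize}
\item If $t\le j+3$, the body has at least $k$ main literals. The first $k$ of
them form the visible clause. The other $j$ body literals are \emph{hidden}.
\item If $t>j+3$, the body has $K-t<k$ main literals. We pad them to length $k$
with random literals on further distinct main variables. The $t-3$ reserve
literals of the body are hidden.
\end{itemize}
In both cases we shuffle the visible clause, and we call its non-padding
literals \emph{real}.

By symmetry, the visible clauses form a uniformly random $k$-CNF formula on
$M$. Run the given algorithm on it, and extend the output to an assignment
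$\sigma$ by making all reserve variables true.

For a set $D$ of \emph{released} variables, call an input clause \emph{open} if
no literal of its body is both true under $\sigma$ and on a variable outside
$D$. Start with $D=\emptyset$. As long as some open clause has not been
processed, process it by adding the variables of its handle to $D$. Then look
for a matching that gives each processed clause its own handle variable. If
there is one, set each matched variable so as to satisfy its clause, and keep
$\sigma$ on all other variables. A matching phase also ends the algorithm of
\cite{CO}.

If the matching exists, the result satisfies the input. A processed clause is
satisfied through its handle. Any other clause has a true body literal on a
variable that was never released.

\subsection{The matching exists}

Let $\mathcal G$ be the event that $\sigma$ violates at most $N/k^2$ visible
clauses. It has probability at least $p-o(1)$. We show that the probability
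that $\mathcal G$ holds and there is no matching is $o(1)$.

For this purpose we may let all $K$ literals of each clause, and all padding
literals, be drawn independently, allowing repeated variables. The true law
has density at most $(1+O(1/n))^m=O(1)$ with respect to this one, so events of
probability $o(1)$ transfer. If a visible clause repeats a variable, let
$\sigma$ be any fixed assignment.

In the independent model, the number $T$ of reserve literals in a clause is
binomial with parameters $K$ and $|R|/n$, and it is independent of the visible
clause. Given both, the real positions form a uniformly random set of the
appropriate size. The hidden literals and the handle are independent and
uniform in their respective parts. In particular, none of these data influence
$\sigma$.

\paragraph{Removing the adaptivity.}
The choice of the next clause to process depends only on $\sigma$, on the
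bodies, and on the handles already used. So we may take the variables of the
$i$-th thin handle processed to be the $i$-th term of a sequence of independent
uniform triples from $M$. Likewise, the thick handles come from a sequence of
triples from $R$. Both sequences are independent of $\sigma$, of the bodies and
of the values of $T$.

Let $s_0=\lfloor wN/3\rfloor$ and $s_1=\lfloor\rho|R|/3\rfloor$. Let $D^*$ be
the union of the first $s_0$ triples from $M$ and the first $s_1$ triples from
$R$. Let $f_0$ and $f_1$ be the numbers of thin and thick clauses that are open
with respect to $D^*$. Suppose that
\begin{equation}\label{eq:goal}
f_0\le s_0\qquad\text{and}\qquad f_1\le s_1.
\end{equation}
Openness is monotone in $D$. By induction, the process keeps $D\subseteq D^*$
and handles only clauses counted by $f_0$ and $f_1$. It thus uses only the
triples that make up $D^*$.

These triples a.a.s.\ satisfy Hall's condition. Indeed, consider $s\le\nu/10$
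independent triples from a set of size $\nu$. The probability that some $i$ of
them lie within $i$ points is at most
\[
\sum_{i=1}^s\binom si\binom\nu i\Big(\frac i\nu\Big)^{3i}
\le\sum_{i=1}^s\Big(\frac{e^2si}{\nu^2}\Big)^i=o(1).
\]
So it remains to prove that \eqref{eq:goal} fails on $\mathcal G$ with
probability $o(1)$.

\paragraph{The visible clauses.}
Let $V_i$ be the number of visible clauses with exactly $i$ true literals
under $\sigma$. For a fixed assignment, this count is binomial with mean
$\mu_i=\frac N2\binom ki\ge N/2$. It exceeds $6\mu_i$ with probability at most
$2^{-6\mu_i}\le2^{-3N}$. By a union bound over all assignments, a.a.s.\
$V_i\le6\mu_i$ for every $i$, however $\sigma$ was chosen. Also, a.a.s.\ every
variable occurs at most $\ln n$ times in the visible formula, and at most
$\ln n$ visible clauses repeat a variable. Fix a visible formula and a $\sigma$
with these properties and with $V_0\le N/k^2$.

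For $0\le\ell\le k$, choose $\ell$ positions at random in a visible clause, and
consider the probability that all true literals in those positions have their
variables in $D^*$. Let $S_\ell$ be the sum of these probabilities over all
visible clauses. It is a function of $D^*$. Any $i$ distinct main variables all
lie in $D^*$ with probability at most $w^i$. Hence
\[
\ex S_k\le V_0+6\sum_{i\ge1}\mu_iw^i+\ln n
\le\frac N{k^2}+3N\big((1+w)^k-1\big)+\ln n.
\]
For general $\ell$, replacing every $V_i$ by $6\mu_i$ amounts to making the
literals true independently with probability $1/2$. So
\[
\ex S_\ell\le6m\Big(\frac{1+w}2\Big)^\ell+\ln n
\le3(1+w)^k\,2^{k-\ell}N+\ln n.
\]
Changing one triple changes $S_\ell$ by $O(\ln n)$. By the bounded differences
inequality, a.a.s.
\begin{equation}\label{eq:S}
S_k\le5N/k^2\qquad\text{and}\qquad S_\ell\le4\cdot2^{k-\ell}N
\quad(0\le\ell<k).
\end{equation}

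\paragraph{The hidden literals.}
Fix $D^*$ satisfying \eqref{eq:S}. The input clauses are now open independently
of one another. Each hidden literal is false or released with probability at
most $(1+\rho)/2$, and $(1+\rho)^j\le2$.

For the thin clauses, we have
$\pr(T\le2)\le2(1+r+r^2)e^{-r}=k^{-0.35+o_k(1)}$. Therefore
\[
\ex f_0\le\pr(T\le2)\,2^{1-j}S_k\le Nk^{-3.015+o_k(1)}\le s_0/2.
\]
For the thick clauses, we separate the unpadded ones from the padded ones:
\begin{align*}
\ex f_1&\le2^{1-j}S_k
+\sum_{t>j+3}\pr(T=t)\,S_{K-t}\Big(\frac{1+\rho}2\Big)^{t-3}\\
&\le10\cdot2^{-j}k^{-2}N+4\cdot2^{-j}N\,\ex\big[(1+\rho)^T;\,T>j\big].
\end{align*}
The last expectation is at most
\[
e^{-j}\,\ex\big[(e(1+\rho))^T\big]
\le\exp\big(-j+r(e(1+\rho)-1)\big)\le k^{-0.358+o_k(1)}.
\]
Thus $\ex f_1\le Nk^{-1.02+o_k(1)}$. Since $s_1=Nk^{-1+o_k(1)}$, this is at
most $s_1/2$ for large $k$.

Both $f_0$ and $f_1$ are sums of independent indicators, and $s_0$ and $s_1$
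are linear in $n$. Chernoff's bound now gives \eqref{eq:goal} a.a.s. \qed

\begin{thebibliography}{99}\small

\bibitem{ACO} D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from phase
transitions. \emph{FOCS} 2008.

\bibitem{AP} D.~Achlioptas and Y.~Peres. The threshold for random $k$-SAT is
$2^k\log2-O(k)$. \emph{J. Amer. Math. Soc.} 17 (2004).

\bibitem{ART} D.~Achlioptas and F.~Ricci-Tersenghi. On the solution-space
geometry of random constraint satisfaction problems. \emph{STOC} 2006.

\bibitem{App} B.~Applebaum. Pseudorandom generators with long stretch and low
locality from random local one-way functions. \emph{SIAM J. Comput.} 42 (2013).

\bibitem{BCGL} S.~Ben-David, B.~Chor, O.~Goldreich and M.~Luby. On the theory
of average case complexity. \emph{J. Comput. System Sci.} 44 (1992).

\bibitem{BH} G.~Bresler and B.~Huang. The algorithmic phase transition of
random $k$-SAT for low degree polynomials. \emph{FOCS} 2021.

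\bibitem{Car} G.~Carenini. ECCC Report TR26-229, 2026.

\bibitem{CS} V.~Chv\'atal and E.~Szemer\'edi. Many hard examples for
resolution. \emph{J. ACM} 35 (1988).

\bibitem{CO} A.~Coja-Oghlan. A better algorithm for random $k$-SAT.
\emph{SIAM J. Comput.} 39 (2010).

\bibitem{DKMP} J.~D\'iaz, L.~Kirousis, D.~Mitsche and X.~P\'erez-Gim\'enez.
A new upper bound for 3-SAT. arXiv preprint, July 2008.

\bibitem{DSS} J.~Ding, A.~Sly and N.~Sun. Proof of the satisfiability
conjecture for large $k$. \emph{Ann. of Math.} 196 (2022).

\bibitem{Fei} U.~Feige. Relations between average case complexity and
approximation complexity. \emph{STOC} 2002.

\bibitem{Fri} E.~Friedgut. Sharp thresholds of graph properties, and the
$k$-SAT problem. \emph{J. Amer. Math. Soc.} 12 (1999).

\bibitem{GMZ} D.~Gamarnik, E.~Mossel and I.~Zadik. Sharp thresholds imply
circuit lower bounds: from random 2-SAT to planted clique. arXiv preprint,
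2023.

\bibitem{IN} R.~Impagliazzo and M.~Naor. Efficient cryptographic schemes
provably as secure as subset sum. \emph{J. Cryptology} 9 (1996).

\bibitem{KKL} A.~Kaporis, L.~Kirousis and E.~Lalas. The probabilistic analysis
of a greedy satisfiability algorithm. \emph{Random Structures Algorithms} 28
(2006).

\bibitem{KS} S.~Kirkpatrick and B.~Selman. Critical behavior in the
satisfiability of random Boolean expressions. \emph{Science} 264 (1994).

\bibitem{MMZ} M.~M\'ezard, T.~Mora and R.~Zecchina. Clustering of solutions in
the random satisfiability problem. \emph{Phys. Rev. Lett.} 94 (2005).

\bibitem{MSL} D.~Mitchell, B.~Selman and H.~Levesque. Hard and easy
distributions of SAT problems. \emph{AAAI} 1992.

\bibitem{MZKST} R.~Monasson, R.~Zecchina, S.~Kirkpatrick, B.~Selman and
L.~Troyansky. Determining computational complexity from characteristic `phase
transitions'. \emph{Nature} 400 (1999).

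\bibitem{OA1} OpenAI. A limiting satisfiability threshold for every fixed
clause size. Preprint, github.com/openai/math, 2026.

\bibitem{OA2} OpenAI. Variance of the random $k$-SAT hitting time. Preprint,
github.com/openai/math, 2026.

\bibitem{OA3} OpenAI. Linear variance of the random 3-SAT hitting time.
Preprint, github.com/openai/math, 2026.

\bibitem{Pang} S.~Pang. A degree--size relation for resolution over
polynomials. arXiv:2610.00837.

\bibitem{Thr} The random $k$-SAT threshold. arXiv:2612.21251.

\bibitem{Vor} F.~Vorobyev. An upper bound of 4.268 for the random 3-SAT
satisfiability threshold. arXiv:2610.10599.

\bibitem{Wil} D.~B.~Wilson. On the critical exponents of random $k$-SAT.
\emph{Random Structures Algorithms} 21 (2002).

\end{thebibliography}

\newpage
\begin{center}{\LARGE\bf Appendix}\end{center}
\appendix

\section{Proof of Lemma~\ref{lem:learn}}

For a formula $\Psi$, let $e(\Psi)$ be the probability that $\cA$ errs on
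$\Psi\wedge C$, where $C$ is a fresh uniform clause placed last. Since
$\Phi_m\wedge C$ is distributed as $\Phi_{m+1}$, we have
$\ex\,e(\Phi_m)=\pr(\cA\text{ errs on }\Phi_{m+1})$. For fixed $\xi,c>0$,
Markov's inequality gives
\[
\pr\big(e(\Phi_{H-1})>\xi\big)\le\pr\big(|H-\ex H|>c\sqrt n\big)
+\frac1\xi\sum_{|m-\ex H|\le c\sqrt n}\pr(\cA\text{ errs on }\Phi_m).
\]
The first term is $O(c^{-2})$ by (F2), and the second is $o(1)$ by
\eqref{eq:accurate}. As $c$ is arbitrary, $e(\Phi_{H-1})\to0$ in probability.

Fix $\beta>0$ and a satisfiable formula $\Psi$ with $b(\Psi)\ge\beta$. Let
$e_\ell$ be the probability that $\cA$ errs on $\Psi\wedge C$, given that
$\ell\in C$. The average of $e_\ell$ over the $2n$ literals is $e(\Psi)$.

Let $\ell$ be a backbone literal. If $\ell\in C$, then $\Psi\wedge C$ is
satisfiable. If $\bar\ell\in C$, then by \eqref{eq:kill} it is unsatisfiable
with conditional probability
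\[
\frac{(B(\Psi)-1)_{k-1}}{2^{k-1}(n-1)_{k-1}}\ge q_0:=\frac12\Big(\frac\beta2\Big)^{k-1}
\]
for large $n$. Hence $\ex\hat p_\ell\le e_\ell$ and
$\ex\hat p_{\bar\ell}\ge q_0-e_{\bar\ell}$.

By Hoeffding's inequality, a.a.s.\ all $2n$ estimates are within $q_0/4$ of
their means. In that case $\Learn(\Psi)$ can make $\ell$ false only if
$e_\ell+e_{\bar\ell}\ge q_0/2$. At most $4n\,e(\Psi)/q_0$ variables have this
property.

For $\Psi=\Phi_{H-1}$, the number of errors divided by $n$ therefore tends to
$0$ in probability on the event $b(\Phi_{H-1})\ge\beta$. By
Lemma~\ref{lem:backbone}, the complementary event has arbitrarily small
limiting probability when $\beta$ is small. \qed

\section{Proof of Lemma~\ref{lem:rigid}}

We use three first moment estimates. The first is the usual clustering
calculation, and the second is close to the analysis of cores; see
\cite{MMZ,ART}.

Put $\eps=k2^{-k}$ and $a=\ln2-\eps$, so that $2^{-k}m_0\ge an$. The expected
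number of solutions of $\Phi_{m_0}$ is at most $2^ne^{-an}=e^{\eps n}$. Let
$\ent$ be the binary entropy function with natural logarithms. For
$\eps\le u\le1/2$,
\begin{equation}\label{eq:ent}
\ent(u)\le u\big(1+\ln(1/u)\big)\le u(1+k\ln2-\ln k).
\end{equation}

\paragraph{(i) A.a.s.\ no two solutions of $\Phi_{m_0}$ are at a distance in
$[\eps n,0.1n]$.}
A random clause is satisfied by two given assignments at distance $un$ with
probability at most $1-2^{-k}(2-e^{-ku})$. So the expected number of such pairs
of solutions is at most $e^{n\psi(u)}$, where
\[
\psi(u)=\eps+\ent(u)-a(1-e^{-ku}).
\]
There are three ranges of $u$.
\begin{itemize}
\item For $\eps\le u\le k^{-2}$, we have
$a(1-e^{-ku})\ge aku(1-ku/2)\ge u(k\ln2-1)$. By \eqref{eq:ent},
$\psi(u)\le\eps-u(\ln k-2)$.
\item For $k^{-2}\le u\le1/k$, we have $a(1-e^{-ku})\ge0.4ku$ and
$\ent(u)\le u(1+2\ln k)$.
\item For $1/k\le u\le0.1$, we have $a(1-e^{-ku})\ge0.43$ and
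$\ent(u)\le0.33$.
\end{itemize}
For large $k$, in each range $\psi(u)\le-\eps$. This proves (i).

\medskip
Let $x$ be a solution of $\Phi_{m_0}$. Call a set $W$ of variables
\emph{closed for $x$} if $\Phi_{m_0}$ has no clause of the following kind:
exactly one of its variables lies in $W$, and that variable carries its only
true literal under $x$. If $y$ is another solution, the set on which $x$ and
$y$ differ is closed for $x$. A union of closed sets is closed.

\paragraph{(ii) A.a.s.\ no solution has a closed set whose size is in
$[\eps n,2\eps n]$.}
Fix $x$, and fix $W$ of size $un$ with $\eps\le u\le2\eps$. A random clause is
either violated by $x$ or of the forbidden kind with probability
$2^{-k}\big(1+ku(1-u)^{k-1}+o(1)\big)$. For large $k$ we have
$aku(1-u)^{k-1}\ge u(k\ln2-1)$. By \eqref{eq:ent}, the expected number of pairs
$(x,W)$ of this size is at most $\exp\big(n(\eps-u(\ln k-2)+o(1))\big)$. This
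is exponentially small, which proves (ii).

\medskip
Say that a clause \emph{depends on} a set $U$ under $x$ if $x$ satisfies it and
all its true literals are on variables of $U$.

\paragraph{(iii) A.a.s., for every solution $x$ of $\Phi_{m_0}$ and every $U$
with $|U|\le\eps n$, at most $20k\eps n$ clauses of $\Phi_{m^*}$ depend on
$U$.}
We may assume that $|U|=\lfloor\eps n\rfloor$. Given that $x$ satisfies
$\Phi_{m_0}$, the clauses are independent. Each depends on $U$ with probability
at most
\[
\frac{2^{-k}\big((1+\eps)^k-1\big)}{1-2^{-k}}\le2k\eps\,2^{-k}.
\]
The count thus has mean at most $2k\eps n$, and it exceeds $20k\eps n$ with
probability at most $(e/10)^{20k\eps n}\le e^{-20k\eps n}$. The expected number
of pairs $(x,U)$ is at most $e^{(\eps+\ent(\eps))n}\le e^{2k\eps n}$. This
proves (iii).

\medskip
Assume (i)--(iii). Let $m_0\le m\le m^*$, and let $\Phi_m$ be satisfiable with
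$b(\Phi_m)\ge0.9$. Fix a solution $x$ of $\Phi_m$, and let $U$ be the set of
unfrozen variables. Then $U$ is the union, over all solutions $y$ of $\Phi_m$,
of the sets on which $y$ differs from $x$.

Each of these sets is closed for $x$ and has at most $0.1n$ elements. By (i),
it has fewer than $\eps n$. If $|U|\ge\eps n$, then adding the sets one at a
time would produce a closed set of size in $[\eps n,2\eps n]$, contradicting
(ii). So $|U|<\eps n$.

Finally, a clause of $\Phi_m$ that contains no backbone literal depends on $U$
under $x$. By (iii), there are at most $20k\eps n=20k^22^{-k}n$ such clauses.
\qed

\end{document}
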